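\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S_n(\R)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wbar}{\overline{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{A short proof by duality for the eigenvalue problem\\ with a gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hynd on the PDE
$$
\max\left\{\lambda+F(D^2u)-f(x),H(Du)\right\}=0,\quad x\in\R^n,
$$
where $F$ is a concave, homogeneous elliptic operator and $f$ is a superlinear convex function. The theorem says that exactly one value $\lambda^*$ admits a solution with the natural linear growth, that this solution can be taken convex, and that its second derivatives are bounded under further hypotheses on $F$ and $H$. We construct the Legendre transform of the solution by minimizing over smooth convex functions on the compact set $\{H\le0\}$. Convexity is then automatic, and the second derivative bound can be read off from the transformed operator. The bound is explicit and does not require $H$ to be uniformly convex. No penalization, elliptic regularity theory or doubling of variables is used.
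\end{abstract}

\section{Introduction}
Singular ergodic control leads to the problem of finding a constant $\lambda$, called an {\it eigenvalue}, and a function $u:\R^n\to\R$ with
\begin{equation}\label{Eig}
\max\left\{\lambda+F(D^2u)-f(x),H(Du)\right\}=0,\quad x\in\R^n.
\end{equation}
The model case is $F(M)=-\tr M$ and $H(p)=|p|-1$. It was studied with probabilistic methods by Menaldi, Robin and Taksar \cite{MRT} and with analytic methods by Hynd \cite{Hynd12}. Hynd then treated fully nonlinear operators and general constraints in \cite{Hynd}. Our aim is to give a simpler proof of the main theorem of that paper.

The function $f:\R^n\to\R$ is convex and superlinear, meaning that $f(x)/|x|\to\infty$ as $|x|\to\infty$. The operator $F$ is defined on the space $\Sn$ of symmetric matrices, and for some $\theta,\Theta\ge0$ it satisfies
\begin{equation}\label{Fass}
\begin{cases}
-\Theta\tr N\le F(M+N)-F(M)\le-\theta\tr N & (N\ge0)\\
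F(tM)=tF(M) & (t\ge0)\\
F(M)+F(N)\le F(M+N).
\end{cases}
\end{equation}
Thus $F$ is nonincreasing, concave and continuous. The degenerate case $\theta=0$ is allowed. The function $H$ is continuous, and
\begin{equation}\label{Hass}
H(0)<0,\qquad K:=\{p\in\R^n:H(p)\le0\}\ \text{is compact and convex}.
\end{equation}
Growth at infinity is measured by the support function $\ell(x):=\max_{p\in K}p\cdot x$, which lies between two positive multiples of $|x|$. It is also understood that $H$ defines $K$ in the usual sense:
\begin{equation}\label{Hsign}
H<0\quad\text{in }\intr K.
\end{equation}
This is automatic when $H$ is convex. It is not displayed among the hypotheses of \cite{Hynd}, but it is in force there, since $H$ is taken to have the same sign as $\max_{|v|=1}\{p\cdot v-\ell(v)\}$ (see the proof of Proposition 2.3 and Section 6 of \cite{Hynd}). In the following theorem we use \eqref{Hsign} only for the uniqueness of the eigenvalue, which is false without it (Example \ref{SignEx}).

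\begin{thm}\label{Main}
Let $f$ be convex and superlinear, and let \eqref{Fass}, \eqref{Hass} and \eqref{Hsign} hold.\\
(i) For exactly one number $\lambda=\lambda^*$, equation \eqref{Eig} has a viscosity solution $u\in C(\R^n)$ with
\begin{equation}\label{Growth}
\lim_{|x|\to\infty}\frac{u(x)}{\ell(x)}=1.
\end{equation}
Among these solutions there is a convex one, $u^*$.\\
(ii) If $\theta>0$, then $u^*$ can be chosen so that $D^2u^*\in L^\infty(\R^n;\Sn)$, and in fact
\begin{equation}\label{Hess}
0\le D^2u^*\le\frac{\lambda^*-\min f}{\theta}\,I_n\quad\text{almost everywhere.}
\end{equation}
\end{thm}

This contains Theorem 1.1 of \cite{Hynd}. There $K$ is also assumed to be strictly convex, and part $(ii)$ requires $H$ to be convex with $\sigma I_n\le D^2H\le\Sigma I_n$ for some $\sigma,\Sigma>0$.

The idea is to use $p=Du$ as the independent variable. The unknown region $\{H(Du)<0\}$ then becomes the known set $\intr K$, so there is no longer a free boundary. Accordingly, we set
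$$
\cC:=\{w\in C^2(\R^n): w\text{ is superlinear and }D^2w>0\text{ everywhere}\}.
$$
The same argument gives two formulae for the eigenvalue.

\begin{thm}\label{Minmax}
Under the hypotheses of Theorem \ref{Main},
\begin{equation}\label{Dual}
\lambda^*=\inf_{w\in\cC}\,\max_{K}\left\{f(Dw)-F\big((D^2w)^{-1}\big)\right\}
\end{equation}
and
\begin{equation}\label{Primal}
\lambda^*=\inf\left\{\sup_{H(D\psi)<0}\left\{f-F(D^2\psi)\right\}:\psi\in C^2(\R^n),\ \liminf_{|x|\to\infty}\frac{\psi(x)}{\ell(x)}\ge1\right\}.
\end{equation}
\end{thm}

Formula \eqref{Primal} appears in Theorem 1.3 of \cite{Hynd}, under the extra assumption that some solution with the growth \eqref{Growth} has bounded second derivatives.

The only earlier proof of Hynd's theorem that we know of is the one in \cite{Hynd}. It solves a discounted equation on $\R^n$ using barriers and a comparison principle. Convexity comes from a further application of the theorem on sums, and the growth of the limit comes from an extension formula. The second derivative bound uses a penalized equation, Evans--Krylov theory, Bernstein estimates and Caffarelli's $W^{2,p}$ estimates. None of these steps is needed here. Beyond elementary convex analysis, we use only Aleksandrov's theorem and the stability of viscosity supersolutions. Both are stated in Section \ref{CompSec}.

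Second derivative bounds without strict convexity of the constraint are known for related problems. See Possama\"{\i}, Soner and Touzi \cite{PST} and Chen and Qian \cite{CQ} for equations from portfolio selection with polyhedral constraints, and Safdari \cite{Saf} for Dirichlet problems with convex $F$. Chen and Qian also consider the conjugate of a solution on the constraint set, and show with affine test functions that it is Lipschitz. Step 1 of Proposition \ref{SuperComp} is the same argument.

Several other ingredients are borrowed. The use of convexity in the inverse Hessian comes from Alvarez, Lasry and Lions \cite{ALL}; Imbert \cite{Imb} built on their work to obtain $C^{1,1}$ estimates for convex solutions of strictly elliptic equations. Formula \eqref{Dual}, and the mollification used to prove it, are modeled on the inf-max formula for effective Hamiltonians \cite{CIPP}. We use a vanishing discount as in \cite{MRT,Hynd12}, but in the dual variable. Finally, Proposition \ref{SubProp} adapts the bump argument from Ishii's version of Perron's method \cite{Ish}, with a regularized maximum as in \cite[Chapter I, \S5]{Dem}.

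Section \ref{CompSec} shows that the right side of \eqref{Dual} is the only possible eigenvalue. Section \ref{ExistSec} constructs $u^*$, and Section \ref{RegSec} proves \eqref{Hess}. Theorem \ref{Minmax} is deduced in Section \ref{MinmaxSec}.

\section{Comparison principle}\label{CompSec}
Subtracting a constant from both $f$ and $\lambda$, we assume from now on that $\min f=0$. A function $v\in C(\R^n)$ is a {\it subsolution with eigenvalue $\mu$} if
$$
\max\{\mu+F(D^2\varphi(x))-f(x),H(D\varphi(x))\}\le0
$$
whenever $\varphi$ is $C^2$ and $v-\varphi$ has a local maximum at $x$. It is a {\it supersolution} if the opposite inequality holds at local minima, and a viscosity solution if it is both. We will use three standard facts.

\begin{itemize}
\item[(A)] {\it Legendre transform} \cite[\S26]{Rock}. If $w\in\cC$, then $\widehat w(x):=\max_{p\in\R^n}\{p\cdot x-w(p)\}$ also belongs to $\cC$. The maximum is attained at the unique $p$ with $Dw(p)=x$, and for this $p$ we have $D\widehat w(x)=p$ and $D^2\widehat w(x)=(D^2w(p))^{-1}$.

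\item[(B)] {\it Aleksandrov's theorem} \cite[\S\S6.3--6.4]{EG}. A convex function $g:\R^n\to\R$ has a second order Taylor expansion at almost every point. Its distributional Hessian is a nonnegative matrix-valued measure, and the pointwise Hessian $D^2g$ is the density of the absolutely continuous part.

\item[(C)] {\it Stability} \cite[\S6]{CIL}. If $v_k$ is a supersolution with eigenvalue $\mu_k$, $\mu_k\to\mu$, and $v_k\to v$ locally uniformly, then $v$ is a supersolution with eigenvalue $\mu$.
\end{itemize}

For $x\in\R^n$, positive definite $A\in\Sn$ and $w\in\cC$, put
$$
L(x,A):=f(x)-F(A^{-1}),\qquad L[w]:=L(Dw,D^2w).
$$
By \eqref{Fass},
\begin{equation}\label{Coercive}
L(x,A)\ge f(x)+\theta\tr A^{-1}\ge0,
\end{equation}
and by (A),
\begin{equation}\label{Transfer}
f(x)-F(D^2\widehat w(x))=L[w](D\widehat w(x)),\quad x\in\R^n.
\end{equation}

\begin{lem}\label{Convex}
$L$ is convex in $(x,A)$ and nonincreasing in $A$.
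\end{lem}
\begin{proof}
Since $A^{-1}\xi\cdot\xi=\max_z\{2z\cdot\xi-Az\cdot z\}$, the map $A\mapsto A^{-1}$ is convex and nonincreasing for the matrix order. It remains to note that $-F$ is convex and nondecreasing, and that $f$ is convex.
\end{proof}

We now {\it define}
$$
\lambda^*:=\inf_{w\in\cC}\max_KL[w]\in[0,\infty).
$$
The next two propositions show that no other eigenvalue admits a solution satisfying \eqref{Growth}.

\begin{prop}\label{SubComp}
If $v$ is a subsolution with eigenvalue $\mu$ and $\limsup_{|x|\to\infty}v/\ell\le1$, then $\mu\le\lambda^*$.
\end{prop}
\begin{proof}
Let $w\in\cC$. As $\widehat w$ is superlinear, $v-\widehat w$ has a maximum at some $x$. The subsolution inequality and \eqref{Transfer} give $D\widehat w(x)\in K$ and $\mu\le L[w](D\widehat w(x))$. Hence $\mu\le\max_KL[w]$.
\end{proof}

\begin{prop}\label{SuperComp}
If $v$ is a supersolution with eigenvalue $\mu$ and $\liminf_{|x|\to\infty}v/\ell\ge1$, then $\mu\ge\lambda^*$.
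\end{prop}
\begin{proof}
1. Let $p\in\intr K$, so that $H(p)<0$ by \eqref{Hsign}. For some $r>0$ we have $\ell(x)\ge p\cdot x+r|x|$ for all $x$. Therefore $v(x)-p\cdot x$ attains its minimum over $\R^n$ at some point $x_p$, and the supersolution inequality there gives $f(x_p)\le\mu$. The set $\{f\le\mu\}$ is thus nonempty and compact, so
$$
g(p):=\max_{f(x)\le\mu}\{p\cdot x-v(x)\}
$$
is convex and Lipschitz on $\R^n$. For $p\in\intr K$, the point $x_p$ is a subgradient of $g$ at $p$, and
\begin{equation}\label{Fenchel}
g(p)=p\cdot x_p-v(x_p)\ge p\cdot y-v(y),\quad y\in\R^n.
\end{equation}

2. Suppose $g$ has a second order expansion at $p\in\intr K$. Let $\epsilon>0$, and write $x:=x_p=Dg(p)$ and $A:=D^2g(p)+\epsilon I_n>0$. For small $h$, the point $q:=p+A^{-1}h$ lies in $\intr K$ and satisfies
$$
g(q)\le g(p)+x\cdot(q-p)+\tfrac12A^{-1}h\cdot h.
$$
Using \eqref{Fenchel} at $q$ and at $p$, we obtain
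$$
v(x+h)\ge q\cdot(x+h)-g(q)\ge v(x)+p\cdot h+\tfrac12A^{-1}h\cdot h.
$$
Since $H(p)<0$, the supersolution inequality gives $f(x)-F(A^{-1})\le\mu$. Hence, by (B),
\begin{equation}\label{AE}
L(Dg,D^2g+\epsilon I_n)\le\mu\quad\text{almost everywhere in }\intr K.
\end{equation}

3. Let $g^\epsilon:=\eta^\epsilon*g$, where $\eta^\epsilon$ is a standard mollifier supported in $B_\epsilon(0)$. Then $Dg^\epsilon=\eta^\epsilon*Dg$, and $D^2g^\epsilon\ge\eta^\epsilon*D^2g$ by (B). Fix $\tau\in(0,1)$, so that $\tau K$ is a compact subset of $\intr K$. For small $\epsilon$, Lemma \ref{Convex}, Jensen's inequality and \eqref{AE} give
$$
L(Dg^\epsilon,D^2g^\epsilon+\epsilon I_n)\le\mu\quad\text{on }\tau K.
$$
The function $w(p):=\tau^{-1}g^\epsilon(\tau p)+\frac{\tau\epsilon}{2}|p|^2$ belongs to $\cC$, and
$$
Dw(p)=Dg^\epsilon(\tau p)+\tau\epsilon p,\qquad D^2w(p)=\tau\left(D^2g^\epsilon(\tau p)+\epsilon I_n\right).
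$$
We have $L(x,\tau A)\le L(x,A)/\tau$, because $F$ is homogeneous and $f\ge0$. Moreover, $Dg^\epsilon$ is bounded independently of $\epsilon$, and $f$ is locally Lipschitz. Thus
$$
\lambda^*\le\max_KL[w]\le\frac{\mu}{\tau}+O(\epsilon).
$$
Now let $\epsilon\to0$, and then $\tau\to1$.
\end{proof}

\begin{ex}\label{SignEx}
Condition \eqref{Hsign} cannot be omitted. Take $n=1$, $F(M)=-M$, $f(x)=x^2$ and
$$
H(p)=\min\{|p|-1,0\}+\max\{|p|-2,0\},
$$
so that $K=[-2,2]$. Let $\lambda>0$ be any number with $a:=\frac23\lambda^{3/2}\in[1,2]$. Choose an even continuous function $k\ge0$ that vanishes on $\{x^2\le\lambda\}$ and has $\int_0^\infty k=2-a$. Let $u$ be even with $u''=(\lambda-x^2)^++k$. On $\{x^2\le\lambda\}$ we have $\lambda-u''-f=0$ and $H(u')\le0$. Elsewhere $\lambda-u''-f\le0$ and $1\le|u'|\le2$, so $H(u')=0$. Also $u(x)/|x|\to2$. Hence every such $\lambda$ admits a classical solution of \eqref{Eig} satisfying \eqref{Growth}.
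\end{ex}

\section{Existence of an eigenvalue}\label{ExistSec}
We will obtain $u^*$ from a minimizing sequence for $\lambda^*$, selected by means of a small discount. For $\delta\in(0,1)$, set $L_\delta[w]:=\delta w+L[w]$ and
\begin{equation}\label{LamDelta}
\lambda_\delta:=\inf\left\{\max_KL_\delta[w]:\ w\in\cC,\ \int_Kw=0\right\}.
\end{equation}
Every competitor vanishes somewhere in $K$, so $\lambda_\delta\ge0$ by \eqref{Coercive}. Choose $w_\delta\in\cC$ with
\begin{equation}\label{NearMin}
\int_Kw_\delta=0,\qquad L_\delta[w_\delta]\le\lambda_\delta+\delta^2\quad\text{on }K,
\end{equation}
and put $\mu_\delta:=\max_KL[w_\delta]$.

\begin{lem}\label{Compact}
The functions $w_\delta$ and $Dw_\delta$ are bounded on $K$, uniformly in $\delta$. Both $\lambda_\delta$ and $\mu_\delta$ tend to $\lambda^*$ as $\delta\to0$.
\end{lem}
\begin{proof}
Any $w\in\cC$ becomes a competitor in \eqref{LamDelta} after we subtract its mean, and this does not change $L[w]$. Hence $\lambda_\delta\le C$ for some constant $C$, and $\limsup_{\delta\to0}\lambda_\delta\le\lambda^*$.

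Let $x_\delta$ be a value of $Dw_\delta$ on $K$ of largest length. As $w_\delta$ vanishes somewhere in the convex set $K$, we have $|w_\delta|\le|x_\delta|\operatorname{diam}K$ on $K$. By \eqref{Coercive} and \eqref{NearMin},
$$
f(x_\delta)\le C+1+|x_\delta|\operatorname{diam}K.
$$
Since $f$ is superlinear, $x_\delta$ is bounded, which proves the first claim. It follows that $\lambda^*\le\mu_\delta\le\lambda_\delta+O(\delta)$, which proves the second.
\end{proof}

By the Arzel\`a--Ascoli theorem, $w_\delta$ converges uniformly on $K$ to some $\wbar\in C(K)$ along a sequence $\delta\to0$. From now on $\delta$ belongs to this sequence. Define
\begin{equation}\label{Udef}
u_\delta(x):=\max_{p\in K}\{p\cdot x-w_\delta(p)\},\qquad u^*(x):=\max_{p\in K}\{p\cdot x-\wbar(p)\}.
\end{equation}
These functions are convex and Lipschitz, and $u_\delta\to u^*$ uniformly on $\R^n$. Since $|u^*-\ell|\le\max_K|\wbar|$, the function $u^*$ satisfies \eqref{Growth}. It remains to check the equation.

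\begin{prop}\label{SuperProp}
$u^*$ is a supersolution with eigenvalue $\lambda^*$.
\end{prop}
\begin{proof}
By strict convexity of $w_\delta$, the maximizer $p(x)$ defining $u_\delta(x)$ is unique, and so it depends continuously on $x$. It is a subgradient of $u_\delta$ at $x$. Therefore $u_\delta\in C^1(\R^n)$ and $Du_\delta(x)=p(x)$.

On the open set $\{H(Du_\delta)<0\}$ the maximizer is interior to $K$, so $Dw_\delta(p(x))=x$ and $u_\delta=\widehat{w_\delta}$. On this set $u_\delta$ is $C^2$, and $\mu_\delta+F(D^2u_\delta)-f\ge0$ by \eqref{Transfer}. At every other point $H(Du_\delta)\ge0$. Thus $u_\delta$ is a supersolution with eigenvalue $\mu_\delta$, and (C) applies.
\end{proof}

For the subsolution property we need a smooth substitute for the maximum of two functions. Let $\beta(s):=0$ for $s\le0$ and $\beta(s):=s-\arctan s$ for $s>0$. This function is convex and $C^2$, it is positive for $s>0$, and $0\le\beta'\le1$.

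\begin{lem}\label{Glue}
Let $w,\psi\in\cC$, and define the functions $z:=w+\beta(\psi-w)$ and $t:=\beta'(\psi-w)$. Then $z\in\cC$ and
$$
L_\delta[z]\le(1-t)L_\delta[w]+tL_\delta[\psi].
$$
\end{lem}
\begin{proof}
Since $0\le\beta(s)\le s\beta'(s)$ and $\beta''\ge0$,
$$
w\le z\le(1-t)w+t\psi,\qquad Dz=(1-t)Dw+tD\psi,\qquad D^2z\ge(1-t)D^2w+tD^2\psi.
$$
So $z\in\cC$, and the inequality follows from Lemma \ref{Convex}.
\end{proof}

\begin{prop}\label{SubProp}
$u^*$ is a subsolution with eigenvalue $\lambda^*$.
\end{prop}
\begin{proof}
1. Let $u^*-\varphi$ have a local maximum at $x_0$, where $\varphi$ is $C^2$ and $\varphi(x_0)=u^*(x_0)$. Let $p_0\in K$ attain the maximum defining $u^*(x_0)$. For small $h$,
$$
u^*(x_0)+p_0\cdot h\le u^*(x_0+h)\le\varphi(x_0+h).
$$
Hence $D\varphi(x_0)=p_0$ and $D^2\varphi(x_0)\ge0$. In particular, $H(D\varphi(x_0))\le0$. Suppose, for a contradiction, that $f(x_0)-F(D^2\varphi(x_0))<\lambda^*$. Choose $X>D^2\varphi(x_0)$ such that still $f(x_0)-F(X)<\lambda^*$.

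2. We transfer the test function to $K$. For $b>0$, define $Q\in\cC$ by
$$
Q(x_0+h):=u^*(x_0)+p_0\cdot h+\tfrac12Xh\cdot h+b|h|^4.
$$
Then $Q>u^*$ on a punctured neighborhood of $x_0$ that does not depend on $b$. As $u^*$ is Lipschitz, we can fix $b$ so large that $Q>u^*$ on $\R^n\setminus\{x_0\}$. Let $\psi:=\widehat Q\in\cC$. For $p\in K$ and the point $x$ with $DQ(x)=p$,
$$
\psi(p)=p\cdot x-Q(x)\le p\cdot x-u^*(x)\le\wbar(p).
$$
If $p\ne p_0$, then $x\ne x_0$ and the first inequality is strict. If $p=p_0$, both are equalities. So $\wbar-\psi$ is nonnegative on $K$ and vanishes exactly at $p_0$. Also $L[\psi](p_0)=f(x_0)-F(X)<\lambda^*$ by (A). By continuity and the compactness of $K$, there is $\kappa>0$ such that
\begin{equation}\label{Strict}
L[\psi]\le\lambda^*-\kappa\quad\text{on }\{p\in K:\wbar(p)\le\psi(p)+2\kappa\}.
\end{equation}

3. We now raise $w_\delta$ near $p_0$ by setting
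$$
z_\delta:=w_\delta+\beta(\psi+\kappa-w_\delta).
$$
Let $\delta$ be small. At any point of $K$ where $\beta'(\psi+\kappa-w_\delta)>0$, we have $w_\delta<\psi+\kappa$ and hence $\wbar\le\psi+2\kappa$. At such points, \eqref{Strict} and Lemma \ref{Compact} give
$$
L_\delta[\psi+\kappa]\le\lambda^*-\kappa+\delta\max_K|\psi+\kappa|\le\lambda_\delta.
$$
By Lemma \ref{Glue} and \eqref{NearMin}, it follows that $L_\delta[z_\delta]\le\lambda_\delta+\delta^2$ on all of $K$.

Let $m_\delta$ be the mean of $z_\delta$ over $K$. Then $z_\delta-m_\delta$ is a competitor in \eqref{LamDelta}, so $\lambda_\delta\le\lambda_\delta+\delta^2-\delta m_\delta$. As $w_\delta$ has mean zero, this says
$$
\frac1{|K|}\int_K\beta(\psi+\kappa-w_\delta)=m_\delta\le\delta.
$$
Letting $\delta\to0$ gives $\int_K\beta(\psi+\kappa-\wbar)\le0$. But the integrand is continuous, nonnegative and equal to $\beta(\kappa)>0$ at $p_0$. Every neighborhood of $p_0$ meets $K$ in a set of positive measure, because $K$ is convex with nonempty interior. This is a contradiction.
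\end{proof}

\begin{proof}[Proof of part $(i)$ of Theorem \ref{Main}]
The function $u^*$ in \eqref{Udef} is convex and satisfies \eqref{Growth}. By Propositions \ref{SuperProp} and \ref{SubProp}, it solves \eqref{Eig} with $\lambda=\lambda^*$. Uniqueness of the eigenvalue follows from Propositions \ref{SubComp} and \ref{SuperComp}.
\end{proof}

\section{Regularity of solutions}\label{RegSec}
When $\theta>0$, an upper bound for $L[w]$ is a lower bound for $D^2w$. The classical duality between uniform convexity and semiconcavity then finishes the proof.

\begin{proof}[Proof of part $(ii)$ of Theorem \ref{Main}]
By \eqref{Coercive}, $\theta\tr\big((D^2w_\delta)^{-1}\big)\le\mu_\delta$ on $K$. Hence $\mu_\delta>0$ and
$$
D^2w_\delta\ge\frac{\theta}{\mu_\delta}I_n\quad\text{on }K.
$$
Given $x,h\in\R^n$, let $p_\pm\in K$ attain the maxima defining $u_\delta(x\pm h)$. Using their midpoint in the maximum defining $u_\delta(x)$, we find
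\begin{align*}
u_\delta(x+h)-2u_\delta(x)+u_\delta(x-h)
&\le(p_+-p_-)\cdot h-\left[w_\delta(p_+)+w_\delta(p_-)-2w_\delta\left(\tfrac{p_++p_-}{2}\right)\right]\\
&\le|p_+-p_-|\,|h|-\frac{\theta}{4\mu_\delta}|p_+-p_-|^2\\
&\le\frac{\mu_\delta}{\theta}|h|^2.
\end{align*}
Letting $\delta\to0$ and recalling that $u^*$ is convex, we get
$$
0\le u^*(x+h)-2u^*(x)+u^*(x-h)\le\frac{\lambda^*}{\theta}|h|^2,\quad x,h\in\R^n.
$$
Thus $0\le D^2u^*\le(\lambda^*/\theta)I_n$ in the sense of distributions, and in particular $D^2u^*\in L^\infty(\R^n;\Sn)$. Since we normalized $\min f=0$, this is \eqref{Hess}.
\end{proof}

\begin{rem}
The constant in \eqref{Hess} cannot be lowered in general. If $n=1$ and $F(M)=-\theta M$, then \eqref{Eig} gives $\theta(u^*)''\ge\lambda^*-f$ almost everywhere. So the essential supremum of $(u^*)''$ equals $(\lambda^*-\min f)/\theta$.
\end{rem}

\section{Minmax formulae}\label{MinmaxSec}
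We finish by proving Theorem \ref{Minmax}. Formula \eqref{Dual} was our definition of $\lambda^*$, and we have shown that this number is the eigenvalue. Let $\lambda_+$ denote the right side of \eqref{Primal}.

Suppose $\psi$ is admissible in \eqref{Primal}. The set $\{H(D\psi)<0\}$ is nonempty, since it contains a minimum point of $\psi$. If the supremum $\mu$ of $f-F(D^2\psi)$ over this set is finite, then $\psi$ is a supersolution with eigenvalue $\mu$. Proposition \ref{SuperComp} gives $\mu\ge\lambda^*$, and so $\lambda_+\ge\lambda^*$.

Conversely, let $w\in\cC$. Then $\widehat w$ is superlinear, so it is admissible in \eqref{Primal}, and \eqref{Transfer} gives $\lambda_+\le\max_KL[w]$. Taking the infimum over $w$ yields $\lambda_+\le\lambda^*$. \qed

\end{document}
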